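\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Dir}{\mathsf D}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\title{Canonical rings of transversely K\"ahler foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

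\begin{abstract}
We prove that the basic log canonical ring of a taut transversely K\"ahler foliation on a compact manifold is finitely generated for every klt boundary. The leaves may have any dimension and need not be closed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we extend the finite generation of canonical rings to leaf spaces of transversely K\"ahler foliations.

\begin{theorem}\label{t_main}
Let $\F$ be a taut transversely K\"ahler foliation on a compact connected manifold $M$, and let $\Delta$ be a basic $\Q$-divisor such that $(\F,\Delta)$ is klt.

Then the basic log canonical ring $R(\F,\Delta)$ is finitely generated.
\end{theorem}

The ring $R(\F,0)$ consists of the holomorphic pluricanonical forms on the local leaf spaces which are invariant under holonomy. A foliation is taut if its leaves are minimal for some Riemannian metric. When $M$ is orientable, this is equivalent to the non-vanishing of the top basic cohomology group \cite{Masa}, the usual hypothesis of transverse Hodge theory \cite{EKA}. It holds whenever $M$ is simply connected \cite{Ghys}, and for all holomorphic foliations on K\"ahler manifolds. We do not know whether it can be removed. The transverse K\"ahler metric cannot be dispensed with, even when $M$ is projective, see Example \ref{e_sharp}.

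When the leaves are points and $M$ is projective, Theorem \ref{t_main} was proved in \cite{BCHM,HM}, with a second proof in \cite{CL}. Fujino extended it to compact K\"ahler manifolds \cite{Fujino}, and it fails for non-K\"ahler fourfolds \cite{Wilson,Fujino}. The Minimal Model Program has recently been developed for compact K\"ahler spaces \cite{HX,HW}. All of these works concern a compact complex space, whereas the leaf space of $\F$ is in general not Hausdorff. Some foliations, such as Sasakian Reeb flows, can be perturbed so that the leaf space becomes an orbifold \cite{BG}. To our knowledge, finite generation was not known in the absence of such a reduction.

In the K\"ahler case one passes to the base of the Iitaka fibration by the canonical bundle formula of \cite{FM}. That argument uses direct images under a proper map and a variation of Hodge structures on its fibres. We use instead the push-forward of a single measure, and the proof splits into the following two statements. We write $g_G$ for a local equation of a $\Q$-divisor $G$.

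\begin{theorema}\label{t_formula}
In the situation of Theorem \ref{t_main}, assume that some graded piece of $R(\F,\Delta)$ has dimension at least two.

Then there exist a smooth projective variety $Y$, a big $\Q$-divisor $D$ on $Y$ and a plurisubharmonic weight $\psi$ on $D-K_Y$, such that $R(\F,\Delta)$ and $R(Y,D)$ have isomorphic Veronese subrings and the following holds:
\begin{enumerate}
\item[$(*)$] for every $\Q$-divisor $G\geq0$ there is $\varepsilon>0$ such that $|u|^{2/j}|g_G|^{-2\varepsilon}e^{-\psi}$ is locally integrable whenever $j\geq1$, $jD$ is integral and $u\in H^0(Y,jD)$.
\end{enumerate}
\end{theorema}

\begin{theorema}\label{t_criterion}
Let $D$ be a big $\Q$-divisor on a smooth projective variety $Y$, and assume that $D-K_Y$ has a plurisubharmonic weight $\psi$ which satisfies $(*)$.

Then $R(Y,D)$ is finitely generated.
\end{theorema}

Section \ref{s_prelim} contains the definitions and the results which we quote. There we also adapt Chernoff's proof of essential self-adjointness \cite{Chernoff} to basic forms.

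In Section \ref{s_iitaka} we construct $Y$ and $D$. The arguments follow Siegel's treatment of meromorphic functions \cite{Siegel}, and Kuhlmann's theorem \cite{Kuhlmann} takes the place of the proper mapping theorem.

In Section \ref{s_lifting} we prove H\"ormander's estimate for basic forms, along the lines of \cite[Chapter VIII]{DemBook}, and use it to lift functions from the fibres of the Iitaka map.

In Section \ref{s_psh} we prove Theorem \ref{t_formula}. Its model is the positivity of direct images \cite{Berndtsson}. We use the variational argument of Berndtsson and Lempert \cite{BL}, and the observation of Guan and Zhou \cite{GZ} that sharp extension yields a mean value inequality. For smooth weights, the fact that the sharp $L^2$ estimate forces plurisubharmonicity is in \cite{DNW}.

In Section \ref{s_finite} we reduce Theorem \ref{t_criterion} to finite generation for projective klt pairs, and deduce Theorem \ref{t_main}.

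\section{Preliminary results}\label{s_prelim}

\subsection{Notation and conventions}

Let $M$ be a compact connected smooth manifold without boundary. A \emph{transversely K\"ahler foliation} $\F$ of codimension $n$ is given by a finite open cover $\{U_i\}$, submersions $p_i$ with connected fibres from $U_i$ onto balls $V_i\subseteq\C^n$, and a K\"ahler form $\omega$ on $V=\bigsqcup V_i$, such that near every point of $U_i\cap U_j$ we have $p_j=\gamma\circ p_i$ for a local holomorphic isometry $\gamma$. We call these $\gamma$ the \emph{transition maps}.

A subset, function, form, divisor or metric on $V$ is \emph{basic} if it is preserved by the transition maps. We identify it with its pull-back to $M$, and compactness of a basic set always refers to $M$. We fix an open cover of $M$ by sets $U_i'\Subset U_i$, and we put
$$C=\bigcup p_i(\overline{U_i'})\subseteq V.$$
This set is compact, and every point of $V$ is taken into $C$ by a transition map. The letter $c$ denotes a positive constant which may change from line to line.

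\begin{definition}
Let $\Delta\geq0$ be a basic $\Q$-divisor. The pair $(\F,\Delta)$ is \emph{klt} if $(V,\Delta)$ is klt. Let $R_m$ be the space of basic holomorphic sections of $mK_V+\lfloor m\Delta\rfloor$. The \emph{basic log canonical ring} is
$$R(\F,\Delta)=\bigoplus_{m\geq0}R_m.$$
\end{definition}

Some multiple of $\Delta$ is integral, since only finitely many of its components meet $C$. As $M$ is connected, a non-zero element of $R_m$ vanishes on no open set. Hence $R(\F,\Delta)$ is a domain, and $R_0=\C$ by the maximum principle.

For a $\Q$-divisor $D$ on a smooth projective variety $Y$, we set $R(Y,D)=\bigoplus_j H^0(Y,\lfloor jD\rfloor)$. A \emph{weight} $\psi$ on $D$ is a singular Hermitian metric, written locally as $|\cdot|^2e^{-\psi}$. We abbreviate plurisubharmonic to psh.

\subsection{Transverse integration}

From now on $\F$ is taut. Fix a metric for which the leaves are minimal, and let $\chi$ be the volume form of the leaves, extended by orthogonal projection. If $M$ is not orientable, then $\chi$ has values in the orientation bundle. For a basic $2n$-form $\alpha$ we put
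$$\int_\F\alpha=\int_M\alpha\wedge\chi.$$

\begin{lemma}\label{l_integral}
\begin{enumerate}
\item[(i)] If $\beta$ is a smooth basic $(2n-1)$-form, then $\int_\F d\beta=0$.
\item[(ii)] For every compact set $C'\subseteq V$ there is $c>0$ such that
$$c\int_{C'}\alpha\leq\int_\F\alpha\leq c^{-1}\int_C\alpha$$
for all basic $2n$-forms $\alpha\geq0$ with Borel coefficients.
\end{enumerate}
\end{lemma}
\begin{proof}
Minimality of the leaves gives $\beta\wedge d\chi=0$ by Rummler's formula \cite{Rummler}, so (i) follows from Stokes' theorem.

For (ii) we integrate along the fibres of $p_i$. The intersections of these fibres with $\overline{U_i'}$ have bounded volume, which gives the second inequality. For the first, use a continuous function $U_i\to[0,1]$ with compact support whose fibre integral is positive on $C'\cap V_i$.
\end{proof}

By (i), we may integrate by parts: if two differential operators between basic Hermitian bundles are basic and formally adjoint on $V$, then they are adjoint with respect to $\int_\F$ on smooth basic sections, one of which has compact support.

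\subsection{The wave equation}

\begin{remark}\label{r_radius}
By compactness there is $r>0$ with the following property. For $x\in\overline{U_i'}$, the $\omega$-ball of radius $2r$ around $p_i(x)$ is relatively compact in $V_i$; if moreover $x\in\overline{U_j'}$, then the transition map at $x$ is defined on this ball. Therefore, if a construction commutes with the transition maps, and its result near $p_i(x)$ depends only on the data on this ball, then it takes basic objects to basic objects.
\end{remark}

\begin{lemma}\label{l_metric}
If $G\geq0$ is a basic integral divisor, then $\OO_V(G)$ has a smooth basic Hermitian metric.
\end{lemma}
\begin{proof}
Let $\square$ be the Laplacian of $\omega$. For $u\in L^2_{\rm loc}(V_i)$, let $u_t$ be the solution of $\partial_t^2u_t=\square u_t$ with $u_0=u$ and zero initial velocity. By finite propagation speed it is defined on $p_i(U_i')$ for $|t|<r$. Choose $b\in C_c^\infty(-r,r)$ with integral $1$, and set $\Pi u=\int b(t)u_t\,dt$. Then $\square^j\Pi u=\int b^{(2j)}(t)u_t\,dt$ is locally square integrable for all $j$, so $\Pi u$ is smooth. Moreover, $\Pi u=u$ near the centre of any ball as in Remark \ref{r_radius} on which $u$ is harmonic.

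Let $g_i$ be an equation of $G$ on $V_i$. The functions $\log|g_i/\gamma^*g_j|^2$ are harmonic, so the weights $\Pi\log|g_i|^2$ define the required metric.
\end{proof}

\begin{definition}
Let $\Omega$ be a basic open set. A basic K\"ahler form $\hat\omega\geq\omega$ on $\Omega$ is \emph{complete} if there is a smooth basic function $\eta$ on $\Omega$ such that $|d\eta|_{\hat\omega}$ is bounded and the sets $\{\eta\leq c\}$ are compact.
\end{definition}

Given such $\hat\omega$ and a smooth positive basic volume form $\lambda$ on $\Omega$, let $\mathcal T^q$ be the space of smooth basic $(0,q)$-forms with compact support in $\Omega$, with the norm $\|w\|^2=\int_\F|w|^2_{\hat\omega}\lambda$. Let $\vartheta$ be the formal adjoint of $\db$ with respect to $\hat\omega$ and $\lambda$. Then $\Dir=\db+\vartheta$ is a symmetric operator on $\mathcal T=\bigoplus\mathcal T^q$.

\begin{lemma}\label{l_selfadjoint}
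The operator $\Dir$ is essentially self-adjoint in the completion of $\mathcal T$.
\end{lemma}
\begin{proof}
Let $w\in\mathcal T$. The system $\partial_tw_t=i\Dir w_t$, $w_0=w$, is symmetric hyperbolic, with propagation speed at most $1$ for $\hat\omega$. The $\hat\omega$-ball of radius $2r$ around a point of $C\cap\Omega$ lies in the corresponding $\omega$-ball, and $\eta$ is bounded on it, so it is relatively compact in $\Omega\subseteq V$. By local existence and uniqueness and by Remark \ref{r_radius}, there is a smooth basic solution for $|t|<r$. Its support is compact because $d\eta$ is bounded. Iterating, we obtain $w_t\in\mathcal T$ for all $t\in\mathbb R$, and $\|w_t\|$ is constant by symmetry.

If $\Dir^*g=\pm ig$, then $F(t)=\langle w_t,g\rangle$ is bounded and satisfies $F'=\pm F$. Thus $F(0)=0$ for every $w$, and $g=0$.
\end{proof}

\subsection{Graded rings, multiplier ideals and images}

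\begin{lemma}\label{l_veronese}
Let $R=\bigoplus_{m\geq0}R_m$ be a graded domain with $R_0=\C$, and let $d\geq1$. Then $R$ is finitely generated if and only if $R^{(d)}=\bigoplus R_{jd}$ is.
\end{lemma}
\begin{proof}
The ring $R^{(d)}$ is the ring of invariants of a finite group acting on $R$, which gives one implication. Conversely, if $u$ is a non-zero homogeneous element of $\bigoplus_jR_{jd+e}$, then multiplication by $u^{d-1}$ identifies this module with an ideal of $R^{(d)}$. Hence $R$ is a finite $R^{(d)}$-module if $R^{(d)}$ is Noetherian.
\end{proof}

We quote three results.

\begin{theorem}\label{t_bchm}
Let $Y$ be a smooth projective variety, and let $B$ be a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. Then $R(Y,K_Y+B)$ is finitely generated.
\end{theorem}
\begin{proof}
See \cite[Corollary 1.1.2]{BCHM} or \cite[Theorem 1.1]{CL}.
\end{proof}

\begin{theorem}\label{t_approx}
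Let $Y$ be a smooth projective variety of dimension $k$, let $H_0$ be very ample, and let $\psi$ be a psh weight on an integral divisor $N$, with multiplier ideal $\mathcal J(\psi)$. Then:
\begin{enumerate}
\item[(i)] $\OO_Y(K_Y+(k+1)H_0+N)\otimes\mathcal J(\psi)$ is globally generated;
\item[(ii)] if the $g_a$ are local generators of $\mathcal J(\psi)$, then $\psi\leq\log\sum|g_a|^2+O(1)$ locally.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Nadel vanishing combined with Castelnuovo--Mumford regularity, and (ii) is part of Demailly's approximation theorem. See \cite{DemMethods}.
\end{proof}

\begin{theorem}\label{t_kuhlmann}
Let $f\colon S\to Y$ be a holomorphic map between reduced, finite-dimensional, second countable complex spaces. If $f(S)=f(S_0)$ for some compact set $S_0\subseteq S$, then $f(S)$ is an analytic subset of $Y$.
\end{theorem}
\begin{proof}
Such a map is semi-proper, so this is the mapping theorem of \cite{Kuhlmann}.
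\end{proof}

\section{The Iitaka map}\label{s_iitaka}

Sections \ref{s_iitaka}--\ref{s_psh} use the following notation.

\begin{setup}\label{setup}
Let $(\F,\Delta)$ be as in Theorem \ref{t_formula}, and let $\K$ be the field of quotients of homogeneous elements of $R(\F,\Delta)$ of equal degree. Its elements are basic meromorphic functions. Let $k\geq1$ be the largest integer for which there are $y_1,\dots,y_k\in\K$ with $dy=dy_1\wedge\dots\wedge dy_k\not\equiv0$.

Choose $m$ such that $m\Delta$ is integral and $y_a=s_a/s$ with $s,s_1,\dots,s_k\in R_m$. Let $L=\OO_V(m(K_V+\Delta))$, and let $g$ be the section of $\OO_V(m\Delta)$ which defines $m\Delta$. By Lemma \ref{l_metric}, both line bundles have smooth basic Hermitian metrics. Note that $s^{k+1}dy$ is a holomorphic $k$-form with values in $L^{k+1}$.

Viewing $s$ as a meromorphic pluricanonical form, we obtain a basic singular volume form $\mu=|s|^{2/m}$. In local frames, its density is $|s|^{2/m}|g|^{-2/m}$. As $(V,\Delta)$ is klt, Lemma \ref{l_integral}(ii) gives $\int_\F\mu<\infty$.
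\end{setup}

\begin{lemma}\label{l_field}
The field $\K$ is a finite extension of $\C(y_1,\dots,y_k)$.
\end{lemma}
\begin{proof}
Cover $C$ by finitely many Euclidean balls $B(x_a,r_a)$ such that $B(x_a,2r_a)\Subset V$, and such that $s$ and $dy$ do not vanish at the points $x_a$. If $u\in R_{jm}$ vanishes to order at least $N$ at every $x_a$, then the Schwarz lemma gives
$$\sup_V|u|=\sup_C|u|\leq c^j2^{-N}\sup_V|u|.$$
Hence $u=0$ if $2^N>c^j$. By maximality of $k$, the quotient $u/s^j$ is a holomorphic function of $y=(y_1,\dots,y_k)$ near each $x_a$. Counting its Taylor coefficients, we obtain $\dim R_{jm}\leq c_0j^k$ for a constant $c_0$ and all $j\geq1$.

Let $h_1,\dots,h_d\in\K$ be linearly independent over $\C(y)$, and choose a common denominator in some $R_{j_0m}$. The products of their numerators with the monomials of degree $j$ in $s,s_1,\dots,s_k$ are linearly independent. Thus $d\binom{j+k}k\leq c_0(j+j_0)^k$ for all $j$, and $d\leq c_0k!$.
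\end{proof}

\begin{lemma}\label{l_model}
There is a smooth projective variety $Y$ with function field $\K$, on which $y$ defines a morphism to $\mathbb P^k$, with the following property. For every prime divisor $E\subseteq V$, the restriction of $\ord_E$ to $\K$ is either trivial or a multiple of $\ord_P$ for a prime divisor $P\subseteq Y$.
\end{lemma}
\begin{proof}
If $s^{k+2}dy$ does not vanish along $E$, then $y|_E$ has generic rank at least $k-1$. The centre of $\ord_E$ on any model over $\mathbb P^k$ then has dimension at least $k-1$, as required. The remaining divisors induce only finitely many valuations on $\K$, since it suffices to consider those which meet $C$.

Fix one of them which is non-trivial on $\K$. We use Zariski's argument, see \cite[Lemma 2.45]{KM}. Starting from a smooth projective model $Y_0$, let $Y_{j+1}\to Y_j$ be a smooth projective model which is the blow-up of the centre of $\ord_E$ near the generic point of this centre. Let $\sigma_j$ generate $K_{Y_j}$ at that point. The pull-back of $\sigma_j$ is a non-zero $k$-form, holomorphic at a general point of $E$. As long as the centre has codimension at least two, $\sigma_j/\sigma_{j+1}$ vanishes along the new centre, so the order of this form along $E$ drops. Hence the centre eventually becomes a divisor.

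It remains to take a smooth model over $\mathbb P^k$ dominating the finitely many models obtained in this way.
\end{proof}

We fix such $Y$. Let $\Gamma$ be the normalisation of the graph of the meromorphic map $V\dashrightarrow Y$, with projections
$$\pi\colon\Gamma\to V\qquad\text{and}\qquad f\colon\Gamma\to Y.$$
The transition maps lift to $\Gamma$ and preserve $f$, so we may speak of basic subsets of $\Gamma$. On every component of $\Gamma$ the map $f$ has generic rank $k$.

\begin{lemma}\label{l_images}
Let $S\subseteq\Gamma$ be a basic closed analytic subset.
\begin{enumerate}
\item[(i)] For $d\geq0$, let $S_d$ be the set of points at which the fibre of $f|_S$ has dimension at least $d$. Then $f(S_d)$ is an algebraic subset of $Y$, either empty or of dimension at most $\dim S_d-d$.
\item[(ii)] Assume that $S$ is pure-dimensional and that $P=f(S)$ is irreducible. If $S'\subseteq S$ is a nowhere dense basic closed analytic subset, then $f(S\setminus S')$ contains a dense Zariski open subset of $P$.
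\end{enumerate}
\end{lemma}
\begin{proof}
The set $S_d$ is basic, closed and analytic, and its image equals that of the compact set $S_d\cap\pi^{-1}(C)$. This image is algebraic by Theorem \ref{t_kuhlmann} and Chow's theorem. The fibres of $f|_{S_d}$ have dimension at least $d$ at every point, which gives (i).

For (ii), let $d=\dim S-\dim P$. All fibres of $S\to P$ have dimension at least $d$. If the fibre over a point is contained in $S'$, then that point lies in $f(S'_d)$, which has dimension less than $\dim P$ by (i).
\end{proof}

In particular, $f$ is surjective. For a prime divisor $P\subseteq Y$, let $\mathcal E_P$ be the set of prime divisors of $\Gamma$ whose image is a Zariski dense subset of $P$. It is not empty, since $P$ is covered by the images of the finitely many components of $f^{-1}(P)$ which meet $\pi^{-1}(C)$. The set $\Gamma_{n-k+1}$ has dimension at most $n-1$, so it contains no $E\in\mathcal E_P$ by Lemma \ref{l_images}(i). Thus
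\begin{equation}\label{eq:rank}
f|_E\text{ has generic rank }k-1\text{ for every }E\in\mathcal E_P.
\end{equation}
For $E\in\mathcal E_P$, let $k_E\geq0$ be the order of the Jacobian of $\pi$ along $E$. Regarding $s$ as a section of $L$, we set
$$a_E=\frac1m\ord_E(\pi^*s)+k_E,\qquad b_E=\mult_Ef^*P,\qquad d_P=\min_{E\in\mathcal E_P}\frac{a_E}{b_E}.$$
Once more it suffices to consider divisors which meet $\pi^{-1}(C)$. Hence the minimum exists, and it is zero for all but finitely many $P$. We define
$$D=\sum d_PP.$$

\begin{lemma}\label{l_divisor}
Let $h\in\K^*$ and $j\geq1$. Then $hs^j\in R_{jm}$ if and only if $\operatorname{div}h+jmD\geq0$. In particular, $\bigoplus_jR_{jm}\simeq R(Y,mD)$, and $D$ is big.
\end{lemma}
\begin{proof}
If $hs^j$ is holomorphic, then $b_E\ord_Ph+jma_E\geq0$ for all $P$ and all $E\in\mathcal E_P$, so $\operatorname{div}h+jmD\geq0$.

Conversely, assume this inequality and let $E$ be a prime divisor of $V$. If $\ord_E$ is trivial on $\K$, then $hs^j$ has no pole along $E$. Otherwise, by Lemma \ref{l_model} the strict transform of $E$ belongs to some $\mathcal E_P$. As $k_E=0$, we have
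$$\ord_E(hs^j)=b_E\ord_Ph+jma_E\geq0.$$

Finally, the quotients of elements of the spaces $R_{jm}$ give all of $\K$, so $D$ is big.
\end{proof}

\begin{lemma}\label{l_open}
There are a dense Zariski open set $Y^\circ\subseteq Y$ on which $y$ is an \'etale map to $\C^k$, and a non-zero basic holomorphic section $\tau$ of a basic Hermitian vector bundle, such that the set $\Omega=\{\tau\neq0\}$ has the following properties:
\begin{enumerate}
\item[(i)] $s$ and $g$ have no zeros on $\Omega$;
\item[(ii)] $\pi$ is an isomorphism over $\Omega$, and $f\colon\Omega\to Y^\circ$ is a surjective submersion.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a non-zero polynomial $q$ such that $y\colon Y\to\mathbb P^k$ is finite and \'etale over $\{q\neq0\}\subseteq\C^k$. Let $Y^\circ$ be the preimage of this set, and put
$$\tau=g\,s^{k+2+\deg q}\,q(y)\,dy.$$
Then (i) holds. Over $\Omega$ the map $\pi$ is finite and bimeromorphic, hence an isomorphism, and $f$ is a submersion to $Y^\circ$. By Lemma \ref{l_images}(ii), the set $Y\setminus f(\Omega)$ lies in a proper algebraic subset. Multiplying $q$ by a non-zero polynomial which vanishes on its image in $\C^k$, we obtain surjectivity.
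\end{proof}

\section{Lifting from the fibres}\label{s_lifting}

In this section we show that the fibres of $f$ carry only constant square integrable basic holomorphic functions, in the sense of Theorem \ref{t_lifting}.

A \emph{ball in $Y^\circ$} is a relatively compact open set $B\subseteq Y^\circ$ which $y$ maps biholomorphically onto a ball for some Hermitian norm on $\C^k$. After an affine change of the coordinates $y$ we write $B=\{|z|<1\}$. We put $\Omega_B=\Omega\cap f^{-1}(B)$, and we use the same symbol for a function on $B$ and for its pull-back.

\begin{lemma}\label{l_complete}
The sets $\Omega$ and $\Omega_B$ have complete basic K\"ahler forms.
\end{lemma}
\begin{proof}
Rescale $\tau$ so that $\ell=\log|\tau|^2\leq-1$. The curvature of the bundle in Lemma \ref{l_open} is basic, hence bounded, so $\ddb\ell\geq-c\omega$. For $\eta_1=\log(-\ell)\geq0$ we obtain
$$\hat\omega=(c+1)\omega-\ddb\eta_1\geq\omega+i\partial\eta_1\wedge\db\eta_1.$$
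Thus $\hat\omega$ is complete on $\Omega$. The function $\eta_2=-\log(1-|z|^2)\geq0$ satisfies $\ddb\eta_2\geq i\partial\eta_2\wedge\db\eta_2$, so $\hat\omega+\ddb\eta_2$ is complete on $\Omega_B$, with $\eta=\eta_1+\eta_2$.
\end{proof}

\begin{lemma}\label{l_hormander}
Let $\Omega'$ be $\Omega$ or $\Omega_B$. On $\Omega'$, let $\Phi$ be a smooth basic psh function, let $H\geq0$ be a basic Borel function, and let $v$ be a smooth basic $(0,1)$-form such that
$$\db v=0,\qquad i\bar v\wedge v\leq H\,\ddb\Phi\qquad\text{and}\qquad I=\int_\F He^{-\Phi}\mu<\infty,$$
where integrals are taken over $\Omega'$.

Then there is a smooth basic function $u$ on $\Omega'$ such that $\db u=v$ and $\int_\F|u|^2e^{-\Phi}\mu\leq I$.
\end{lemma}
\begin{proof}
We use the notation of Lemma \ref{l_selfadjoint} with $\lambda=e^{-\Phi}\mu$. Adding $\ddb\Phi$ to the form from Lemma \ref{l_complete}, we may assume that $\hat\omega\geq\ddb\Phi$. Then $\|v\|<\infty$, and cutting off by functions of $\eta$ shows that $v$ belongs to the completion of $\mathcal T$.

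Regard $(0,q)$-forms as $(n,q)$-forms with values in $K_V^{-1}$, and $\lambda$ as a metric on $K_V^{-1}$. By Lemma \ref{l_open}(i), its curvature is $\ddb\Phi$. The Bochner--Kodaira--Nakano identity is a local identity between basic operators. Integrating it by parts and applying the Cauchy--Schwarz inequality, we obtain
$$|\langle v,w\rangle|^2\leq I\int_\F\big\langle[\ddb\Phi,\Lambda_{\hat\omega}]w,w\big\rangle\lambda\leq I\big(\|\db w\|^2+\|\vartheta w\|^2\big)=I\|\Dir w\|^2$$
for $w\in\mathcal T^1$. By the Riesz theorem, there is $\tilde u$ in the closure of $\Dir\mathcal T^1$ such that $\|\tilde u\|^2\leq I$ and
$$\langle\tilde u,\Dir w\rangle=\langle v,w\rangle\qquad\text{for all }w\in\mathcal T^1.$$
For $w\in\mathcal T^q$ with $q\neq1$ both sides vanish, as $\Dir^2$ preserves degrees. Hence $\Dir^*\tilde u=v$.

By Lemma \ref{l_selfadjoint}, there are $w_j\in\mathcal T$ with $w_j\to\tilde u$ and $\Dir w_j\to v$. Let $w_{j,q}$ be the component of $w_j$ in $\mathcal T^q$. The form $\db w_{j,0}-v$ is smooth and $\db$-closed, so it is orthogonal to $\vartheta w_{j,2}$. Therefore
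$$\|\db w_{j,0}-v\|\leq\|\db w_{j,0}+\vartheta w_{j,2}-v\|\longrightarrow0.$$
By Lemma \ref{l_integral}(ii), these limits also hold locally in $L^2$ on $\Omega'\subseteq V$. Thus $u=\lim w_{j,0}$ satisfies $\db u=v$ as a distribution. It is consequently smooth and basic, and it has the required norm.
\end{proof}

\begin{theorem}\label{t_lifting}
Let $B$ be a ball in $Y^\circ$, and let $h$ be a basic holomorphic function on $\Omega_B$ such that $\int_\F|h|^2\mu<\infty$.

Then $h$ is the pull-back of a holomorphic function on $B$.
\end{theorem}
\begin{proof}
Since $\Omega_B\to B$ is a surjective submersion, it suffices to show that $h$ is constant on the fibre $\Omega_b$ over every $b\in B$. We do so by lifting $h|_{\Omega_b}$ to an element of $\K$.

Choose $\zeta\in C_c^\infty(B)$ equal to $1$ near $b$, and extend $\zeta h$ by zero to $\Omega$. For $0\leq\delta\leq1$ put
$$\Phi_\delta=k\log(|y-y(b)|^2+\delta)+\log(1+|y|^2).$$
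On the support of $\db\zeta$ the functions $\Phi_\delta$ are bounded and $i\partial\bar\zeta\wedge\db\zeta\leq c\,\ddb\Phi_\delta$, uniformly in $\delta$. For $\delta>0$, Lemma \ref{l_hormander} with $v=h\,\db\zeta$ therefore gives basic holomorphic functions $h_\delta$ on $\Omega$ such that
$$\int_\F|\zeta h-h_\delta|^2e^{-\Phi_\delta}\mu\leq c,$$
with $c$ independent of $\delta$. By Lemma \ref{l_integral}(ii), Montel's theorem and Fatou's lemma, a subsequence converges as $\delta\to0$ to a basic holomorphic function $h_0$ which satisfies the same inequality with $\delta=0$. The function $|y-y(b)|^{-2k}$ is not integrable near any point of $\Omega_b$, so $h_0=h$ on $\Omega_b$. Furthermore,
$$\int_\F|h_0|^2(1+|y|^2)^{-k-1}\mu<\infty.$$
In a local frame of $L$ around any point of $V$, we have
$$|h_0s^{k+2}|^2=\frac{|h_0|^2|s|^2}{(1+|y|^2)^{k+1}}\Big(|s|^2+\sum|s_a|^2\Big)^{k+1},$$
and $|s|^2$ is locally bounded by a multiple of the density of $\mu$. Hence $h_0s^{k+2}$ is locally square integrable on $V$, and it extends across the analytic set $V\setminus\Omega$ to an element of $R_{(k+2)m}$.

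Thus $h_0\in\K$. Its pull-back by the submersion $f$ is holomorphic, so as a rational function on $Y$ it is regular at $b$. It follows that $h_0$ is constant on $\Omega_b$.
\end{proof}

\section{$D-K_Y$ has a plurisubharmonic weight}\label{s_psh}

In this section we prove Theorem \ref{t_formula}. Define a finite measure $\nu$ on $Y$ by
$$\int_YF\,\nu=\int_\F(F\circ f)\,\mu$$
for Borel functions $F\geq0$. Since $V\setminus\Omega$ has measure zero and $f$ is a submersion on $\Omega$, the measure $\nu$ is absolutely continuous. We write its density in local coordinates as $e^{-\varphi}$, so that $\varphi$ is a weight on $-K_Y$. By Lemmas \ref{l_integral}(ii) and \ref{l_open}, the function $\varphi$ is locally bounded above on $Y^\circ$. It is locally integrable there, as $-\varphi\leq e^{-\varphi}$.

We first show that $\varphi$ is psh on $Y^\circ$. We then show that adding $D$ is enough to extend it over $Y$.

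\begin{lemma}\label{l_mean}
Let $B=\{|z|<1\}$ be a ball in $Y^\circ$ whose centre is a Lebesgue point of $e^{-\varphi}$. Then $\varphi(0)$ is at most the average of $\varphi$ over $B$.
\end{lemma}
\begin{proof}
Let $\xi\colon\mathbb R\to\mathbb R$ be a smooth convex function which vanishes on $(-\infty,0]$ and is affine, with slope greater than $k$, near $+\infty$. Put $\Phi_t=\xi(\log|z|^2-t)$. This function is smooth and psh on $\overline B$, and $\Phi_0=0$.

Let $\mathcal H\subseteq L^2(B,\nu)$ be the subspace of holomorphic functions, and let $\mathcal H_0$ consist of those which vanish at $0$. Both are closed, as $\varphi$ is bounded above, and $1\in\mathcal H$. The inner products $\langle\cdot,\cdot\rangle_t$ defined by $e^{-\Phi_t}\nu$ are equivalent and depend smoothly on $t$. Hence so do the function $h_t\in\mathcal H$ of least norm with $h_t(0)=1$, and the number $G(t)=\|h_t\|_t^2$.\\[2mm]
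\emph{Step 1.} We show that $\log G$ is concave. We denote derivatives in $t$ by dots, and omit the index $t$.

We have $h\perp\mathcal H_0$ and $\dot h\in\mathcal H_0$. Differentiating the first relation shows that $\dot h$ is the orthogonal projection of $\dot\Phi h$ to $\mathcal H_0$. It follows that
\begin{equation}\label{eq:derivatives}
\dot G=-\langle\dot\Phi h,h\rangle\qquad\text{and}\qquad\ddot G=\|\dot\Phi h\|^2-\langle\ddot\Phi h,h\rangle-2\|\dot h\|^2.
\end{equation}
Let $\rho$ be the distance from $\dot\Phi h$ to $\mathcal H=\C h\oplus\mathcal H_0$. Then
\begin{equation}\label{eq:pythagoras}
\|\dot\Phi h\|^2=\dot G^2/G+\|\dot h\|^2+\rho^2.
\end{equation}
The form $v=\db(\dot\Phi h)=-h\,\xi''\,\db\log|z|^2$ satisfies $i\bar v\wedge v\leq|h|^2\ddot\Phi\,\ddb\Phi$. By Lemma \ref{l_hormander}, there is a basic function $u$ on $\Omega_B$ with $\db u=f^*v$ and
$$\int_\F|u|^2e^{-\Phi}\mu\leq\langle\ddot\Phi h,h\rangle.$$
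The function $\dot\Phi h-u$ is basic, holomorphic and square integrable, so it is the pull-back of an element of $\mathcal H$ by Theorem \ref{t_lifting}. Thus $\rho^2\leq\langle\ddot\Phi h,h\rangle$. Together with \eqref{eq:derivatives} and \eqref{eq:pythagoras}, this gives $\ddot G\leq\dot G^2/G$.\\[2mm]
\emph{Step 2.} We show that
\begin{equation}\label{eq:sharp}
G(0)\leq\vol(B)\,e^{-\varphi(0)}.
\end{equation}

For $t\leq0$, the mean value inequality for $|h_t|^2$ on $\{|z|^2<e^t\}$ gives $G(t)\geq ce^{kt}$. The function $\log G(t)-kt$ is therefore concave and bounded below on $(-\infty,0]$, and so it is non-increasing. Hence
$$G(0)\leq e^{-kt}G(t)\leq e^{-kt}\int_Be^{-\Phi_t}\nu.$$
The function $\kappa(z)=e^{-\xi(\log|z|^2)}$ is radial, non-increasing and integrable on $\C^k$, and $e^{-\Phi_t(z)}=\kappa(e^{-t/2}z)$. Since $0$ is a Lebesgue point, the right-hand side tends to $e^{-\varphi(0)}\int_{\C^k}\kappa$ as $t\to-\infty$. The number $G(0)$ does not depend on $\xi$, while $\int\kappa$ can be made arbitrarily close to $\vol(B)$. This proves \eqref{eq:sharp}.\\[2mm]
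\emph{Step 3.} By \eqref{eq:sharp}, Jensen's inequality and the subharmonicity of $\log|h_0|^2$, we have
$$-\varphi(0)\geq\log\frac{G(0)}{\vol(B)}\geq\frac1{\vol(B)}\int_B(\log|h_0|^2-\varphi)\geq-\frac1{\vol(B)}\int_B\varphi,$$
where the integrals are taken with respect to Lebesgue measure.
\end{proof}

\begin{lemma}\label{l_boundary}
Let $P\subseteq Y$ be a prime divisor. Then near every point of a dense Zariski open subset of $P$, we have $e^{-\varphi}\geq c|g_P|^{2d_P}$ almost everywhere.
\end{lemma}
\begin{proof}
Let $S$ be the union of those $E\in\mathcal E_P$ for which $a_E/b_E=d_P$. It is a basic closed analytic set, and $f(S)=P$ by Lemma \ref{l_images}(i). Let $S'\subseteq S$ consist of:
\begin{itemize}
\item the points at which $\Gamma$ or $S$ is singular, or which lie over singular points of $P$;
\item the points on another component of $f^*P$, of $\operatorname{div}\pi^*s$, or of the Jacobian divisor of $\pi$;
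\item the critical points of $S\to P$.
\end{itemize}
This is a basic closed analytic set, which is nowhere dense in $S$ by \eqref{eq:rank}. By Lemma \ref{l_images}(ii), it suffices to prove the inequality near $f(x)$ for $x\in S\setminus S'$.

Let $E$ be the component of $S$ through $x$. There are coordinates $(x_1,\dots,x_n)$ on $\Gamma$ at $x$ and $(w_1,\dots,w_k)$ on $Y$ at $f(x)$ such that $P=\{w_1=0\}$ and
$$f(x_1,\dots,x_n)=(x_1^{b_E},x_2,\dots,x_k).$$
The density of $\pi^*\mu$ in these coordinates is at least $c|x_1|^{2a_E}$. Pushing it forward from a small polydisc and using Lemma \ref{l_integral}(ii), we obtain
$$e^{-\varphi}\geq c|w_1|^{2(a_E+1)/b_E-2}.$$
Since $(a_E+1)/b_E-1\leq a_E/b_E=d_P$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_formula}]
By Lemma \ref{l_divisor}, it remains to construct $\psi$ and to verify $(*)$.

Fix a Hermitian norm on $\C^k$. By Lemma \ref{l_mean}, in the local coordinates $y$ on $Y^\circ$ the function $\varphi$ is almost everywhere at most its average over every sufficiently small ball. Pairing with a non-negative test function and letting the radius tend to zero shows that the corresponding Laplacian of $\varphi$ is a non-negative distribution. As the norm is arbitrary, $\varphi$ is psh on $Y^\circ$ after modification on a null set.

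Put $\psi=\varphi+\log|g_D|^2$. This is a weight on $D-K_Y$ which is psh on $Y^\circ$. By Lemma \ref{l_boundary}, it is locally bounded above away from an algebraic subset of codimension at least two. By the extension theorems for psh functions, it extends to a psh weight on $Y$.

To prove $(*)$, we may enlarge $G$ and assume that it is cut out by a homogeneous polynomial $Q$ in some projective embedding of $Y$. Let $|Q|$ denote its Fubini--Study norm. Near each point of $V$, the map $V\dashrightarrow Y$ is given by holomorphic homogeneous coordinates, so that $|Q|\circ f\geq|F|$ for a holomorphic function $F\not\equiv0$. As $(V,\Delta)$ is klt, the function $|g|^{-2/m}|F|^{-2\varepsilon}$ is locally integrable for small $\varepsilon>0$. We choose one $\varepsilon$ which works near every point of the compact set $C$.

Now let $u$ be as in $(*)$. Replacing $u$ by a power, we may write $u=hg_D^{jm}$, where $hs^j\in R_{jm}$ by Lemma \ref{l_divisor}. Then $|u|^{2/jm}e^{-\psi}$ is the density of $|h|^{2/jm}\nu$, and
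$$\int_Y|h|^{2/jm}|Q|^{-2\varepsilon}\nu=\int_\F|h|^{2/jm}(|Q|\circ f)^{-2\varepsilon}\mu.$$
Since $hs^j$ is a holomorphic section of $L^j$, the last integrand has density locally bounded by a multiple of $|g|^{-2/m}|F|^{-2\varepsilon}$. The integral is therefore finite by Lemma \ref{l_integral}(ii).
\end{proof}

\section{Finite generation}\label{s_finite}

To prove Theorem \ref{t_criterion}, we replace $\psi$ by an ideal, at the cost of a small ample divisor. The resulting pair need not be klt, but $(*)$ shows that the excess lies in the fixed part of $D$.

\begin{proof}[Proof of Theorem \ref{t_criterion}]
Write $D\sim_\Q A+G$, where $A$ is an ample $\Q$-divisor and $G\geq0$. Choose a rational number $\varepsilon>0$ such that $(*)$ holds for $G$ with $2\varepsilon$ in place of $\varepsilon$. Let $H=K_Y+(\dim Y+1)H_0$ with $H_0$ very ample. Choose $l$ such that $lD$ is integral and $\varepsilon A-\frac1lH$ is ample.

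Let $\sigma\colon Y'\to Y$ be a log resolution of $G$ and $\mathcal J(l\psi)$, and write $\mathcal J(l\psi)\cdot\OO_{Y'}=\OO_{Y'}(-F)$. By Theorem \ref{t_approx}(i), the $\Q$-divisor
$$N=\frac1l\big(\sigma^*(l(D-K_Y)+H)-F\big)+\sigma^*\Big(\varepsilon A-\frac1lH\Big)$$
is semiample. The $\Q$-divisor
$$\Theta=\sum\theta_PP=\frac1lF+\varepsilon\sigma^*G-K_{Y'/Y}$$
has simple normal crossing support, its negative part is $\sigma$-exceptional, and
\begin{equation}\label{eq:adjoint}
(1+\varepsilon)\sigma^*D\sim_\Q K_{Y'}+\Theta+N.
\end{equation}

For a prime divisor $P\subseteq Y'$, let $o_P$ be the infimum of $\frac1j\ord_P(\sigma^*u)$ over all non-zero $u\in H^0(Y,jD)$ with $jD$ integral. We claim that
\begin{equation}\label{eq:excess}
\theta_P<1+o_P.
\end{equation}
Indeed, by Theorem \ref{t_approx}(ii), the integrability in $(*)$ persists when $\psi$ is replaced by $\frac1l\log\sum|g_a|^2$, where the $g_a$ generate $\mathcal J(l\psi)$. Changing variables at a general point of $P$ gives
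$$\theta_P+\varepsilon\mult_P\sigma^*G<1+\frac1j\ord_P(\sigma^*u)$$
for every $u$ as above. If $\mult_P\sigma^*G>0$, then \eqref{eq:excess} follows by taking the infimum. Otherwise, as $A$ is ample, there is $u$ with $\ord_P(\sigma^*u)=0$, and \eqref{eq:excess} follows again.

Define $B=\sum\beta_PP$ as follows. If $\theta_P<1$, set $\beta_P=\max\{\theta_P,0\}$. If $\theta_P\geq1$, use \eqref{eq:excess} to choose a rational number $\beta_P\geq0$ with $\theta_P-o_P\leq\beta_P<1$. Then $B-\Theta=E_1-E_2$, where $E_1\geq0$ is $\sigma$-exceptional and $0\leq\mult_PE_2\leq o_P$ for all $P$. By \eqref{eq:adjoint},
$$K_{Y'}+B+N\sim_\Q(1+\varepsilon)\sigma^*D+E_1-E_2.$$
For sufficiently divisible $j$, every section of $j(1+\varepsilon)\sigma^*D$ vanishes along $jE_2$, and adding $jE_1$ creates no new sections. Hence $R(Y',K_{Y'}+B+N)$ and $R(Y,D)$ have isomorphic Veronese subrings.

By Bertini's theorem, there is $N'\sim_\Q N$ such that $B+N'$ has simple normal crossing support and coefficients in $[0,1)$. We conclude by Theorem \ref{t_bchm} and Lemma \ref{l_veronese}.
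\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
If $\dim R_m\leq1$ for all $m$, then either $R(\F,\Delta)=\C$, or one of its Veronese subrings is a polynomial ring in one variable. Otherwise, one of its Veronese subrings is finitely generated by Theorems \ref{t_formula} and \ref{t_criterion}. In each case the result follows from Lemma \ref{l_veronese}.
\end{proof}

The ring $R(\F,0)$ is defined for every transversely holomorphic foliation. The following example shows that tautness alone does not make it finitely generated.

\begin{example}\label{e_sharp}
Let $D_0$ be a divisor on a smooth projective surface $Y_0$ such that $R(Y_0,D_0)$ is not finitely generated \cite{Zariski}. Choose a very ample divisor $A$ such that $K_{Y_0}+A-D_0$ is basepoint free, and let $\sigma\colon Y\to Y_0$ be the double cover branched along a smooth member of $|2A|$. Put $H=\sigma^*(K_{Y_0}+A-D_0)$, so that $K_Y-H\sim\sigma^*D_0$.

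Choose a surjection $\OO_Y^{\oplus e}\to\OO_Y(H)$ and an abelian variety $T$ of dimension $e$. The kernel defines a subbundle of the relative tangent bundle of $M=Y\times T\to Y$. It is locally spanned by commuting vector fields, so it is tangent to a holomorphic foliation $\F$. The leaves are complex submanifolds of a K\"ahler manifold, hence $\F$ is taut.

The determinant of the conormal bundle of $\F$ is the pull-back of $K_Y-H$. Its local sections which come from $Y$ are closed forms, and so they are basic. Therefore $R(\F,0)\simeq R(Y,\sigma^*D_0)$. This ring is not finitely generated, since its invariants under the covering involution form the ring $R(Y_0,D_0)$.
\end{example}

\end{document}
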